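\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\IP}{\mathsf{IP}(\mathrm{2pfa})}
\newcommand{\IPp}{\mathsf{IP}_{\mathrm{poly}}(\mathrm{2pfa})}
\newcommand{\ATISP}{\mathsf{ATISP}(\mathrm{poly},\,n\log n)}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\title{The Power of Finite-State Verifiers with Private Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which languages have interactive proofs with a finite-state verifier that runs in polynomial expected time. They are exactly the languages decided by alternating Turing machines in polynomial time and $O(n\log n)$ space. In particular, all of $\mathsf P$ has such verifiers that halt with probability one, which answers a question of Gezer and Say. For verifiers with no time bound we improve both classical bounds, and we show unconditionally that these verifiers are strictly stronger.
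\end{abstract}

\section{Introduction}

An interactive proof lets a weak verifier check the claims of a powerful but untrusted prover. Dwork and Stockmeyer~\cite{DS} studied the extreme case in which the verifier is a two-way probabilistic finite automaton (2pfa) whose coins are hidden from the prover. They introduced the resulting class $\IP$ and its polynomial-time subclass $\IPp$. To our knowledge, neither class has been identified with a standard complexity class. For the second one, even the inclusion of $\mathsf P$ was recently stated as open~\cite{GS}.

In this paper we characterize $\IPp$ exactly. The argument has a parallel in the work of Daca, Henzinger, K\v{r}et\'insk\'y and Petrov~\cite{DHKP} on distances between black-box Markov chains. Their impossibility theorem combines two facts. A test of bounded length cannot see a sufficiently small change of probabilities. On the other hand, counting symbols for long enough turns any change into an event of probability almost $1$ in one chain and almost $0$ in the other.

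A private-coin verifier is such a black box for the prover. On inputs of length $n$ it has $O(n)$ hidden configurations. As in the first fact, only $O(\log n)$ bits of the probability of each configuration matter in polynomial time. As in the second, all of these bits can be used: data can be \emph{stored in the probabilities}, and a prover who misreports the data creates a bias that counting exposes. The two estimates meet at $n\log n$ bits.

The paper makes three contributions.
\begin{itemize}
\item We prove that $\IPp$ is the class $\ATISP$ of languages decided by alternating machines in polynomial time and $O(n\log n)$ space.
\item Without a time bound, we raise the lower bound on $\IP$ from $\DTIME(2^{O(n)})$ to $\DTIME(2^{O(n^2)})$. We lower the upper bound from alternating to deterministic time $2^{2^{O(n)}}$. The exact power of $\IP$ remains open.
\item We deduce that $\IPp$ contains $\mathsf P$, is closed under complement, and is a proper subclass of $\IP$.
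\end{itemize}

\subsection{Related work}

For \emph{unbounded time}, the best bounds we know of are
\[\DTIME(2^{O(n)})\subseteq\IP\subseteq\mathsf{ATIME}(2^{2^{O(n)}}).\]
The first is from~\cite{DS} and the second is due to Condon and Lipton~\cite{CL}. The latter paper also shows that every recursively enumerable language becomes verifiable if the verifier need not halt on non-members.

For \emph{polynomial time}, the upper bound $\mathsf{PSPACE}$ is inherited from general interactive proofs. Say and Yakary{\i}lmaz~\cite{SY} showed that finite-state verifiers with constantly many coins capture $\mathsf{NL}$. Gezer and Say~\cite{GS} characterized $\mathsf P$ by polynomial-time finite-state verifiers with constantly many private coins, which a dishonest prover may send into an infinite loop with small probability. They note that it is unknown whether all of $\mathsf P$ can be verified when halting with probability $1$ is required, even with unrestricted private coins.

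We reuse several known techniques. Spot checks on a stream of linear-size configurations come from~\cite{DS}, and random-walk clocks are standard in this area. Comparing unary numbers through exponentially small probabilities goes back to Freivalds~\cite{Fre} and is central in~\cite{CL}. Rounding distributions over hidden states is familiar from probabilistic automata and partially observable control~\cite{Rab,Lov}. The new ingredient is to keep a different number behind every head position, and to check all these numbers with the help of a memory that is itself only spot-checked.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:frame} presents a verifier as a controlled Markov chain. The main theorems are stated in Section~\ref{sec:problem}. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Sections~\ref{sec:disc} and~\ref{sec:concl} give consequences and open questions. One lemma is proved in the appendix.

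\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Verifier]
A \emph{verifier} has finitely many states and a two-way head on the tape ${\vdash}x{\dashv}$, where $n=|x|$. Besides the halting states \emph{accept} and \emph{reject}, there are two kinds of states.
\begin{itemize}
\item In a \emph{working} state, it tosses a private fair coin. Depending on the coin and the scanned symbol, it changes state and moves the head by at most one cell.
\item In a \emph{waiting} state, it sends a message determined by the state, receives a reply, and changes state accordingly. Messages and replies come from a finite alphabet $\Gamma$.
\end{itemize}
The initial state is a waiting state. A \emph{prover} is a function from $x$ and the messages sent so far to the next reply.
\end{definition}

Randomized provers are mixtures of deterministic ones, so they are no stronger. A language $L$ is in $\IP$ if there is a verifier with two properties. For $x\in L$, some prover makes it accept with probability at least $2/3$. For $x\notin L$, it rejects with probability at least $2/3$ against every prover. The language is in $\IPp$ if, in addition, the expected number of steps is bounded by a polynomial in $n$, for all inputs and all provers. Such a verifier halts with probability $1$.

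A \emph{public-coin machine} is a Turing machine that tosses coins in view of the prover and reads bits chosen by the prover. It decides $L$ if it satisfies the two properties above with error $1/100$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{GKR}}]\label{thm:gkr}
Let $L$ be decided by $O(\log S(n))$-space uniform Boolean circuits of size $S(n)$ and depth $D(n)$. Then a public-coin machine decides $L$ in time $n\cdot\mathrm{poly}(D(n),\log S(n))$ and space $O(\log S(n))$.
\end{theorem}

The usual translation of machines into circuits (see~\cite{Ruz}) gives two special cases.
\begin{enumerate}
\item[(A)] Each language in $\ATISP$ is decided by a public-coin machine in polynomial time and space $O(n\log n)$.
\item[(B)] Each language in $\DTIME(2^{O(n^2)})$ is decided by a public-coin machine in time $2^{O(n^2)}$ and space $O(n^2)$.
\end{enumerate}
We also use that alternating space $s\ge\log n$ equals deterministic time $2^{O(s)}$~\cite{CKS}.

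\section{Verifiers as Controlled Markov Chains}\label{sec:frame}

Fix a verifier and an input. Let $S$ consist of the configurations (state and head position) and an extra element $\top$, and put $N=|S|=O(n)$. A \emph{round} begins with a reply and ends with the next message.

Let $M_{a,o}(s,s')$ be the probability that the verifier, waiting in $s$ and given the reply $a$, next waits in $s'$ with message $o$. Acceptance counts as a move to $\top$. This element is absorbing and sends a fixed message. Rejection counts as a loss of probability. Thus $\sum_o M_{a,o}$ is substochastic for each $a$. We need two variants, each with a payoff vector $f\in\{0,1\}^S$.
\begin{itemize}
\item In the \emph{timed} chain with bound $T$, a round that exceeds $T$ steps is lost, and $f$ is the indicator of $\top$.
\item In the \emph{untimed} chain, a round that never ends leads to $\top$, and $f\equiv1$.
\end{itemize}

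\begin{definition}[Value]
For a nonnegative row vector $b\in\mathbb R^S$, let
\[V_0(b)=b\cdot f,\qquad V_k(b)=\max_{a\in\Gamma}\sum_{o\in\Gamma}V_{k-1}(bM_{a,o}).\]
\end{definition}

By induction, $V_k(b)$ is the best expected payoff of a prover after $k$ rounds. It is therefore a maximum of functions $b\cdot\alpha$ with $\alpha\in[0,1]^S$. Hence $V_k$ is monotone, positively homogeneous, and $1$-Lipschitz in the $\ell_1$-norm $\|\cdot\|$. We write $b_0$ for the point mass at the initial configuration.

\begin{example}\label{ex:store}
Suppose that the head is at a secret random position $c$, and that the finite control holds a bit equal to $1$ with probability $x_c$. The verifier then holds a single bit, but the distribution of its configuration encodes all the numbers $x_c$.
\end{example}

\section{Problem Statement}\label{sec:problem}

Example~\ref{ex:store} suggests that the real memory of a verifier is a distribution rather than a configuration.

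\medskip
\noindent\framebox[\linewidth]{\parbox{0.95\linewidth}{How much of this memory can a verifier use against a dishonest prover, and which languages can it verify as a result?}}

\begin{theorem}\label{thm:poly}
$\IPp=\ATISP$.
\end{theorem}

\begin{theorem}\label{thm:unb}
$\DTIME(2^{O(n^2)})\subseteq\IP\subseteq\DTIME(2^{2^{O(n)}})$.
\end{theorem}

\section{Upper Bounds: Small Changes Are Invisible}\label{sec:upper}

The argument has two steps. We bound the number of rounds that matter, and we round the distribution to the precision visible within that many rounds.

Let $\rho$ be a negative power of $2$. Write $\lfloor\cdot\rfloor_\rho$ for rounding down to multiples of $\rho$, entry by entry. A \emph{grid vector} is a vector $g\ge0$ of multiples of $\rho$ with $\|g\|\le1$. Suppose that for every grid vector $g$ and all $a,o$ we can compute a vector $h_{a,o}$ with
\[0\le h_{a,o}\le gM_{a,o}\qquad\text{and}\qquad\|gM_{a,o}-h_{a,o}\|\le\eta.\]
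Define $W_0(g)=g\cdot f$ and
\[W_k(g)=\Big\lfloor\max_a\sum_{o:\,h_{a,o}\ne0}\|h_{a,o}\|\;W_{k-1}\big(\big\lfloor h_{a,o}/\|h_{a,o}\|\big\rfloor_\rho\big)\Big\rfloor_\rho .\]

\begin{lemma}\label{lem:round}
For every grid vector $g$,
\[0\le V_k(g)-W_k(g)\le k\big(|\Gamma|\eta+(N+1)\rho\big).\]
\end{lemma}
\begin{proof}
Let $h=h_{a,o}$. The vector $\|h\|\,\lfloor h/\|h\|\rfloor_\rho$, read as $0$ if $h=0$, lies below $gM_{a,o}$. Their distance is at most $\eta+\|h\|N\rho$. Moreover $\sum_o\|h_{a,o}\|\le1$. By the three properties of $V_{k-1}$, the error stays nonnegative and grows by at most $|\Gamma|\eta+N\rho$ from $k-1$ to $k$. The outer rounding adds at most $\rho$.
\end{proof}

An alternating machine verifies a claim $W_k(g)\ge w$, where $w$ is a multiple of $\rho$, as follows. It guesses $a$ and multiples $w_o\in[0,1]$ of $\rho$, and checks that $\sum_o\|h_{a,o}\|w_o\ge w$. It then chooses $o$ with $h_{a,o}\neq0$ universally and continues with the claim
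\[W_{k-1}\big(\lfloor h_{a,o}/\|h_{a,o}\|\rfloor_\rho\big)\ge w_o.\]
For $k=0$ it checks the claim directly. Between iterations it stores $O(N\log(1/\rho)+\log k)$ bits.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:poly}]
Let $T$ be $20$ times the bound on the expected running time, and use the timed chain. By Markov's inequality, $V_T(b_0)\ge 2/3-1/20>0.6$ for members. For non-members, $V_T(b_0)\le1/3$.

Compute $h_{a,o}$ by pushing $g$ through at most $T$ steps of the verifier, rounding down after each step. This gives $\eta\le TN\rho$, in space $O(N\log(1/\rho)+\log T)$. For an inverse polynomial $\rho$, the error in Lemma~\ref{lem:round} at $k=T$ is below $1/20$. So $x\in L$ if and only if $W_T(b_0)\ge1/2$. The alternating machine decides this in polynomial time and space $O(n\log n)$.
\end{proof}

Without a time bound, a horizon still exists. Doubly exponential bounds of this kind are due to Condon and Lipton~\cite{CL}. The appendix proves the version we need.

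\begin{lemma}\label{lem:horizon}
For a verifier witnessing $L\in\IP$, there is $T=2^{2^{O(n)}}$ such that, in the untimed chain, $V_T(b_0)<1/2$ for all $x\notin L$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unb}]
For members, $V_T(b_0)\ge2/3$. The untimed matrices consist of absorption probabilities of a finite Markov chain, so they can be computed exactly in polynomial time. Take $h_{a,o}=\lfloor gM_{a,o}\rfloor_\rho$, which gives $\eta\le N\rho$. A value $\rho=\Theta(1/(TN))$ makes the error at most $1/20$. Again $x\in L$ if and only if $W_T(b_0)\ge1/2$. The alternating machine now uses space $2^{O(n)}$.
\end{proof}

\section{Lower Bounds: Small Changes Can Be Counted}\label{sec:lower}

Section~\ref{ssec:sup} equips the verifier with a reliable memory of linear size. Section~\ref{ssec:poly} uses this memory to count biases, which yields $n\log n$ bits in polynomial time. Section~\ref{ssec:unb} obtains $n^2$ bits in unbounded time. Throughout, $m=n+2$ and $n$ is sufficiently large. Shorter inputs are decided by the finite control.

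\subsection{Supervisors and inspections}\label{ssec:sup}

A \emph{row} is a word of length $m$ over a finite alphabet $\Delta$ in which exactly the last letter is marked. A \emph{signal} is a pair consisting of a public fair \emph{coin} and a \emph{report} in $\{-1,+1\}$.

\begin{definition}[Supervisor]
A \emph{supervisor} has an initial row, obtained from ${\vdash}x{\dashv}$ letter by letter, and a regular language $R_\mu$ over $\Delta\times\Delta$ for each signal $\mu$. On signal $\mu$ it may step from row $u$ to row $u'$ if the word $(u_1,u'_1)\cdots(u_m,u'_m)$ lies in $R_\mu$.
\end{definition}

We think of $\Delta$ as a product of tracks. In one step a supervisor can do all of the following:
\begin{itemize}
\item make a move of a linear-space single-tape Turing machine;
\item increment, decrement, reset and compare a fixed number of binary counters of $O(n)$ bits;
\item fill a track with an arbitrary word.
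\end{itemize}
The prover resolves its nondeterminism. The first letter of each new row carries \emph{flags} that describe the current phase. A flag may announce a \emph{verdict}, accept or reject.

\medskip\noindent\textbf{Attempts.}
The interaction is a sequence of \emph{attempts}. In an attempt, the verifier sends a signal, and the prover sends pairs $(\old_s,\new_s)$ up to the next marked pair. Then the verifier sends the next signal, and so on until a verdict appears. The index $s=1,2,\dots$ runs through the whole attempt. The individual pairs are requested by a constant message, so the prover learns only the signals.

The finite control checks that the two letters of each pair have the same mark, and that each transmitted word lies in $R_\mu$. If not, the stream is \emph{illegal} and the verifier rejects. A \emph{forgery} at $s$ occurs if
\[s\le m\text{ and }\old_s\text{ differs from the initial row},\qquad\text{or}\qquad s>m\text{ and }\old_s\ne\new_{s-m}.\]
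Up to the first forgery or illegality, the stream is a computation of the supervisor, and its rows have length $m$.

\medskip\noindent\textbf{Using the head.}
A fair random walk started in cell $1$ reaches $\dashv$ before $\vdash$ with probability $1/(n+1)$, in $O(n)$ expected steps. So a verifier whose head is \emph{free} can generate events of probability $(n+1)^{-C}$ for any fixed $C$. Put $p=1/(4(n+1))$.

At the start of an attempt, with probability $1/2$, the verifier uses its head to compare the first $m$ letters $\old_s$ with the initial row. It rejects if they differ. Before each pair $s$ at which the head is free, it starts an \emph{inspection} with probability $p$.

An inspection looks at the pairs $s,s+m,s+2m,\dots$, and uses the head to count the $m$ pairs of each \emph{hop}. After the first hop, it rejects if $\old_{s+m}\ne\new_s$. After every hop, it ends with probability $1/2$. All inspections are dropped when the attempt ends. The coins that start and end inspections serve no other purpose.

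\begin{lemma}\label{lem:sched}
Let $k\ge1$. Given any history of the attempt through pair $\max(s-m-1,0)$, the probability that these coins start an inspection at $s$ and keep it for at least $k$ hops lies between $p\,2^{-k-1}$ and $p\,2^{-k+1}$.
\end{lemma}
\begin{proof}
The upper bound is immediate. For the lower bound, the head is free or becomes free by pair $s-1$ with probability at least $1/2$. If $s\le m+1$, this is the event that the initial comparison is skipped. At most $m$ opportunities to start an inspection then precede $s$, and all fail with probability at least $(1-p)^m\ge1/2$. The inspection starts at $s$ with probability $p$, and makes $k$ hops with probability $2^{-k+1}$.
\end{proof}

Our reports will depend on private information. However, in every private state, \emph{each value of a report will have probability at least $1/4$}. This limits what the prover can learn.

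\begin{lemma}\label{lem:view}
Fix a prover and a possible sequence $\mathbf v$ of signals, ending with the signal of the row that contains pair $s+km$. Suppose that the resulting stream has no forgery or illegality before that pair. Conditioned on $\mathbf v$, an inspection starts at $s$ and makes at least $k$ hops with probability at least $p\,8^{-k}/32$.
\end{lemma}
\begin{proof}
Call this event $E$. Let $\mathbf v_0$ be the signals sent up to pair $\max(s-m-1,0)$. Rows have length $m$, so $j\le k+2$ signals remain. Their public coins are independent of the private coins. Hence $\Pr(\mathbf v\mid\mathbf v_0)\le2^{-j}$. By Lemma~\ref{lem:sched} and the bound on reports,
\[\Pr(E\wedge\mathbf v\mid\mathbf v_0)\ge p\,2^{-k-1}\cdot4^{-j}\cdot2^{-j}.\]
The quotient is at least $p\,2^{-k-1}4^{-k-2}=p\,8^{-k}/32$.
\end{proof}

In particular, the first forgery of an attempt is caught with probability at least $p/256$. A forgery in the first row is caught with probability $1/2$.

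\subsection{Polynomial time}\label{ssec:poly}

Let $L\in\ATISP$. By (A), a single-tape public-coin machine $A$ decides $L$ in $t=\mathrm{poly}(n)$ steps on $m\ell$ cells, where $\log_2m\le\ell=O(\log n)$. In each step, $A$ reads one coin and one bit from the prover. After halting it repeats its configuration. We write configurations as words over $\{0,1\}^d$ for a constant $d$, with the state recorded in the scanned cell. Put
\[\kappa=2^{-(2d+7)\ell-5},\qquad J=10^4\,t\ell/\kappa^2 .\]
Both $1/\kappa$ and $J$ are polynomial in $n$.

\medskip\noindent\textbf{The supervisor.}
It first computes these parameters. It then goes through $J$ \emph{runs}, each of $t$ \emph{pages}, each of $\ell$ rows. The prover fills two tracks of every row, called \emph{before} and \emph{after}. On a page, each of the two tracks spells a word of length $m\ell$. The supervisor enforces two conditions.
\begin{itemize}
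\item On the first page of a run, the before-word is the initial configuration of $A$. For this it keeps a copy of $x$ on another track.
\item On every page, the after-word is a successor of the before-word, under the coin of the first row of the page. This is a regular condition, and the state of its automaton is carried from row to row.
\end{itemize}
The supervisor counts the runs that end in an accepting configuration. It also computes the sum $Z$ of the $Jt\ell$ reports that directly follow the rows of the pages. Its verdict is accept if at least $J/2$ runs accept and $Z\ge-J\kappa/20$, and reject otherwise.

The supervisor cannot check that the before-word of a page equals the after-word of the preceding page of the same run. We call a run \emph{flawed} if this fails somewhere. The reports will expose flaws.

\medskip\noindent\textbf{Probes.}
One column of one track of a page holds $d\ell$ bits $\beta_1,\dots,\beta_{d\ell}$. We read them as the number $\sum_i\beta_i2^{-i}$. A finite automaton that scans these bits can sample a bit whose mean is this number. It tosses a coin for each $\beta_i$, keeps the first $\beta_i$ whose coin shows heads, and keeps $0$ if there is none.

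An inspection that starts in column $c$ of the first row of a page acts as a \emph{probe}. On that page it samples two independent bits $X,X'$ from the after-column, whose number we call $x_c$. On the next page of the same run it samples two independent bits $Y,Y'$ from the before-column, whose number we call $y_c$. If it lasts for the $2\ell-1$ hops needed to do this, it is \emph{complete}, with score
\[\sigma=-(X-Y)(X'-Y')\in\{-1,0,1\},\qquad\mathbb E\,\sigma=-(x_c-y_c)^2 .\]
The report after that row is then $+1$ with probability $1/2+\sigma/4$. All other reports are fair coins. At most one probe completes in a row, so each value of a report has probability at least $1/4$, as promised.

\begin{lemma}\label{lem:bias}
Before the first forgery or illegality, every report has conditional mean at most $0$, given the earlier signals. The mean is $0$ unless the report directly follows a page whose before-word differs from the preceding after-word of its run. In that case it is at most $-\kappa$.
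\end{lemma}
\begin{proof}
Only a report at the end of a page other than the first of its run can be biased. Let $\omega_c$ be the conditional probability that a probe in column $c$ has just completed. The sampling coins of that probe have not influenced any earlier signal, so they have not influenced the stream either. The conditional mean of the report is therefore
\[-\frac12\sum_c\omega_c(x_c-y_c)^2 .\]
If the two words differ, then $|x_c-y_c|\ge2^{-d\ell}$ for some $c$. Lemma~\ref{lem:view} with $k=2\ell-1$ gives $\omega_c\ge p\,2^{-6\ell-2}$. Since $p\ge2^{-\ell-2}$, the mean is at most $-\kappa$.
\end{proof}

\begin{lemma}\label{lem:verdict}
If $x\in L$, some prover obtains the verdict accept in an attempt with probability at least $0.99$, and never causes a forgery or illegality. If $x\notin L$, every prover obtains the verdict accept without a forgery with probability at most $0.01$.
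\end{lemma}
\begin{proof}
Stop the attempt at the first forgery or illegality. Subtracting the conditional means from the reports turns $Z$ into a martingale with at most $Jt\ell$ increments, each confined to an interval of length $2$. By the Azuma--Hoeffding inequality, it deviates by $J\kappa/20$ or more in a given direction with probability at most
\[\exp\!\Big(-\frac{(J\kappa/20)^2}{2Jt\ell}\Big)=e^{-12.5}.\]

For $x\in L$, the prover follows a good strategy for $A$ in every run and copies configurations correctly. All means are $0$, and each run accepts with conditional probability at least $0.99$. The claim follows from the bound above and the same inequality for the number of accepting runs.

Now let $x\notin L$. If at least $J/10$ runs are flawed, the means add up to at most $-J\kappa/10$ by Lemma~\ref{lem:bias}. Acceptance then requires a deviation of $J\kappa/20$. Otherwise, acceptance requires at least $0.4J$ runs that are unflawed and accepting. An unflawed run is an interaction with $A$ in which the reports are only extra randomness, independent of future public coins. So each run is unflawed and accepting with conditional probability at most $0.01$. This second case has probability at most $\exp(-2J\cdot0.39^2)$.
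\end{proof}

\medskip\noindent\textbf{Deciding and halting.}
When a verdict appears, the verifier halts with that verdict with probability $g=(n+1)^{-2}$. Otherwise it begins a new attempt. In addition, before each pair at which its head is free, it \emph{times out} and rejects with probability $\gamma=(n+1)^{-C}$, for a large constant $C\ge2$. Lemmas~\ref{lem:view}--\ref{lem:verdict} concern the process without timeouts, of which the real process is a truncation.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:poly}]
\emph{Time.} Consider any moment and any prover. With probability at least $1/2$, the head becomes free or the attempt ends within $m$ pairs. So the verifier halts within the next $m+1$ pairs with probability at least $\gamma/2$. Each pair costs $O(n)$ expected steps. The expected running time is thus polynomial.

\emph{Completeness.} Ignoring timeouts, the prover of Lemma~\ref{lem:verdict} is accepted with probability at least $0.99$. This takes $(n+1)^2$ attempts in expectation, each of polynomial length. For large $C$, a timeout has probability below $0.01$.

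\emph{Soundness.} Let $x\notin L$, ignore timeouts, and consider one attempt given everything before it. Let $v$ be the probability that a forgery occurs before any illegality. Let $a\le0.01$ be the probability of the verdict accept without a forgery. In all remaining cases the stream is illegal or the verdict is reject. For large $n$ we have $p/256\ge100g$. Hence, in this attempt,
\begin{align*}
\Pr(\text{accept})&\le g(a+v)\le g(0.01+v),\\
\Pr(\text{reject})&\ge100gv+g(1-a-v)\ge99g(0.01+v).
\end{align*}
Summing over the attempts, the verifier accepts with probability at most $0.01$. Timeouts cannot increase this probability. Since the verifier halts almost surely, it rejects with probability at least $0.99$.
\end{proof}

\subsection{Unbounded time}\label{ssec:unb}

Let $L\in\DTIME(2^{O(n^2)})$. By (B), a public-coin machine $A$ decides $L$ in time $2^{O(n^2)}$, with a work tape that we split into $m$ registers of $r=O(n)$ bits. The supervisor cannot count the reports of such a long computation. We therefore store the registers in unary, so that a flaw multiplies the probability of an alarm by a huge factor. Reports are now always fair coins. Put
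\[K=2^n,\qquad H=K2^r,\qquad G=3H-K/2 .\]
All these numbers have $O(n)$ bits.

\medskip\noindent\textbf{The supervisor.}
A page now has $H$ rows, and the before- and after-tracks hold one bit per cell. The prover may refill these tracks only once every $K$ rows. In between, the supervisor copies them. A column with $Kz$ ones on a page represents the value $z$.

The before-track of the first page is zero. On each page the two tracks must agree, except possibly in one column selected by the supervisor. It reads the selected register by counting ones in the before-column, and writes the register by prescribing the after-column.

The supervisor keeps $x$, the state of $A$, its head positions and the current register on its own tracks. It simulates each step of $A$ within a constant number of consecutive pages. When $A$ halts, the supervisor produces $G$ \emph{gate rows} and then announces the verdict of $A$. A \emph{flaw} is a before-column whose value differs from that of the same after-column on the preceding page. Without forgeries and flaws the simulation is faithful and uses $2^{O(n^2)}$ pages.

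Finally, one track holds a binary \emph{clock} with a constant number $e$ of bits per cell, where $2^{em}\ge4H$. The clock starts at zero and is incremented in every step. A flag is raised exactly when it wraps around.

\medskip\noindent\textbf{The verifier.}
It runs attempts and inspections as in Section~\ref{ssec:sup}, with four additions.
\begin{enumerate}
\item An inspection that starts in the first row of a page chooses a fair bit $\varepsilon$. On that page it tosses an extra coin whenever it sees the after-bit $\varepsilon$. On the next page it tosses one whenever it sees the before-bit $1-\varepsilon$. If it lasts through both pages and all extra coins show heads, it raises an \emph{alarm} and the verifier rejects.
\item The verifier tosses a coin for each gate row. At a verdict, if all these coins showed heads, it halts with that verdict with probability $(n+1)^{-2}$. Otherwise it begins a new attempt.
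\item It tosses another coin for each row. It rejects at a wrap flag if all these coins showed heads since the previous wrap flag, or since the start of the attempt.
\item An inspection rejects if no pair of its first hop is marked.
\end{enumerate}
Without a forgery, a verdict takes effect with probability $g=(n+1)^{-2}2^{K/2-3H}$.

The signals carry no private information. For a fixed prover we may therefore fix the signals, and with them the entire stream of an attempt, and then take probabilities over the private coins.

\begin{lemma}\label{lem:alarm}
Consider one column on two consecutive pages of a stream without forgery or illegality. The probability that the private coins produce an alarm there is at most $2^{-3H}$ if there is no flaw. It is at least $p\,2^{K-1-3H}$ if there is one.
\end{lemma}
\begin{proof}
Let $y$ and $z$ be the values of the after-column and of the following before-column. The number of extra coins is $H+K(y-z)$ for $\varepsilon=1$, and $H-K(y-z)$ for $\varepsilon=0$. They all show heads with probability
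\[2^{-H}\big(2^{K(y-z)}+2^{-K(y-z)}\big)/2 .\]
This equals $2^{-H}$ if $y=z$, and is at least $2^{K-1-H}$ otherwise. By Lemma~\ref{lem:sched} with $k=2H-1$, the inspection takes place with probability between $p\,2^{-2H}$ and $4p\,2^{-2H}\le2^{-2H}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unb}]
\emph{Attempts end almost surely.} Fix an infinite legal stream. Suppose it has infinitely many forgeries, or infinitely many blocks of $m$ consecutive unmarked pairs. Choose infinitely many of these faults more than $3m$ pairs apart. By Lemma~\ref{lem:sched}, each is caught with conditional probability at least $p/4$, so one is caught almost surely.

Otherwise, from some point on, marks occur and repeat with period $m$, and each transmitted row continues the one $m$ pairs earlier. Wrap flags then occur with bounded gaps. Hence rule~3 rejects almost surely.

\emph{Completeness.} An honest prover obtains the verdict accept with probability at least $0.99$. By Lemma~\ref{lem:alarm} and the choice of $e$, the probability that an alarm or rule~3 rejects during an attempt is at most $2^{O(n^2)}2^{-3H}$. This is $o(g)$, because $K=2^n$. So an attempt accepts with probability at least $(0.99-o(1))g$ and rejects with probability at most $(0.01+o(1))g$.

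\emph{Soundness.} Let $x\notin L$. There are three kinds of streams.
\begin{itemize}
\item A stream with a forgery or illegality is rejected with probability at least $p/4$. It is accepted with probability at most $(n+1)^{-2}$.
\item Any other stream with a flaw is rejected with probability at least $p\,2^{K-1-3H}$. It is accepted with probability at most $g$.
\item The remaining streams are faithful simulations of $A$. If the verdict is reject, the verifier rejects with probability at least $g$ and does not accept. If the verdict is accept, it accepts with probability at most $g$.
\end{itemize}
For large $n$, in the first two cases the rejection probability is at least $g$ and at least $100$ times the acceptance probability. A faithful stream with the verdict accept arises with probability at most $0.01$. Averaging over the signals, an attempt therefore satisfies
\[\Pr(\text{reject})\ge0.99g,\qquad\Pr(\text{accept})\le0.01\Pr(\text{reject})+0.01g\le\Pr(\text{reject})/49 .\]
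Thus the verifier halts almost surely, and rejects with probability at least $0.98$.
\end{proof}

\section{Consequences and Discussion}\label{sec:disc}

\subsection{Polynomial time}

\noindent\textbf{All of $\mathsf P$, with halting.}
Every language in $\mathsf P$ is decided in alternating logarithmic space and polynomial time~\cite{CKS}. Hence $\mathsf P\subseteq\IPp$, which answers the question of Gezer and Say~\cite{GS}. Guessing midpoints of computations gives $\mathsf{NSPACE}(n\log n)\subseteq\ATISP$. So $\IPp$ also contains all context-sensitive languages, some of which are $\mathsf{PSPACE}$-complete.

\smallskip\noindent\textbf{Complement.}
Alternating classes are closed under complement. Therefore so is $\IPp$.

\smallskip\noindent\textbf{Looping does not help.}
The upper bound in Theorem~\ref{thm:poly} uses only two properties. Members are accepted within polynomially many steps with probability at least $0.6$, and non-members are accepted with probability at most $1/3$. The class is thus unchanged if dishonest provers may keep the verifier running forever.

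\subsection{Unbounded time}

\noindent\textbf{Time matters.}
The two main theorems and the time hierarchy theorem give
\[\IPp\subseteq\DTIME(2^{O(n\log n)})\subsetneq\DTIME(2^{O(n^2)})\subseteq\IP .\]
The earlier bounds separate these two proof systems only under the assumption $\DTIME(2^{O(n)})\not\subseteq\mathsf{PSPACE}$. The chain also shows that the lower bound of~\cite{DS} is not tight.

\smallskip\noindent\textbf{Logarithmic space.}
The upper bound in Theorem~\ref{thm:unb} depends only on the number $N$ of configurations. For verifiers with a logarithmic work tape, it gives deterministic time $2^{2^{\mathrm{poly}(n)}}$.

\section{Conclusions and Future Work}\label{sec:concl}

A polynomial-time finite-state verifier with private coins has an effective memory of $\Theta(n\log n)$ bits, held in the probabilities of its configurations. This determines its power exactly. Without a time bound, a gap remains between deterministic time $2^{O(n^2)}$ and $2^{2^{O(n)}}$. Our polynomial-time protocol has two-sided error, and we do not know which languages can be verified when members must be accepted with certainty.

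\appendix
\section{Proof from Section~\ref{sec:upper}}

The argument follows the same pattern as the dichotomy between deterministic and branching states in~\cite{DHKP}. Either no further loss of probability can be forced, or a fixed fraction is lost within a bounded number of rounds.

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
Call a set $X\subseteq S$ \emph{safe} if there is a single prover that is never rejected from any start in $X$. Let $\mathcal U_k$ be the family of sets $X$ such that every prover is rejected with positive probability within $k$ rounds from some start in $X$.

A set $X$ is in $\mathcal U_{k+1}$ exactly when, for every reply $a$, either rejection is possible in the first round, or the set of successors of $X$ under some $M_{a,o}$ is in $\mathcal U_k$. The families increase with $k$, so they stabilize by $k=2^N$. From a set outside $\mathcal U_{2^N}$, the prover can avoid rejection and stay outside this family forever. Such a set is therefore safe.

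If a round can end in rejection, or in a given waiting configuration, then it can do so along a path with at most $N$ coin tosses. Consequently, if $X$ is not safe, every prover is rejected within $2^N$ rounds with probability at least $q=2^{-N2^N}$ from some start in $X$.

Put $\epsilon=1/10$, $B=\lceil3N/(\epsilon q)\rceil$ and $T=B2^N$. Fix a prover attaining $V_T(b_0)$, and split the rounds into $B$ blocks of length $2^N$. At the start of a block, let $b$ be the distribution on $S$ conditioned on the messages so far and on non-rejection. Call $\{s:b(s)\ge\epsilon/N\}$ the \emph{heavy set}.

If the heavy set is not safe, the block ends in rejection with conditional probability at least $\epsilon q/N$. So the probability of surviving all blocks without meeting a safe heavy set is at most $(1-\epsilon q/N)^B\le e^{-3}<\epsilon$. A safe heavy set is thus met with probability at least $V_T(b_0)-\epsilon$.

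Modify the prover so that it switches to a safe strategy the first time this happens. The heavy set carries conditional probability at least $1-\epsilon$. The new prover therefore avoids rejection forever with probability at least $(1-\epsilon)(V_T(b_0)-\epsilon)$. For $x\notin L$ this is at most $1/3$, and so
\[V_T(b_0)\le\frac1{10}+\frac{10}{27}<\frac12 .\qedhere\]
\end{proof}

\end{document}
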